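\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=4pt,itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lk}{{<}\kappa}
\newcommand{\Chi}{\mathbf 1}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cJ}{\mathcal J}

\title{Quantum integrals are integrals of normal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blecher and Labuschagne recently showed that a state on a von Neumann algebra which is countably additive on projections is sequentially weak$^*$ continuous. We determine all such states. Each is the integral of a family of normal states with mutually orthogonal supports, against a countably additive measure defined on all subsets of the family. A rigidity condition on the measure makes this representation unique. It follows, for every uncountable cardinal $\kappa$, that additivity on fewer than $\kappa$ projections is equivalent to weak$^*$ continuity along bounded nets with fewer than $\kappa$ indices.

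We then show that a weight preserves the suprema of increasing nets with fewer than $\kappa$ indices exactly when it is an integral of normal states against a $\lk$-additive measure. In particular every sequentially normal weight is sequentially weak$^*$ lower semicontinuous, with no semifiniteness assumption. As applications we obtain Gleason's theorem for countably additive measures in every dimension greater than two, Anderson's conjecture for countably additive pure states, and the countable additivity of regular factor states. All results are proved in ZFC.
\end{abstract}

\maketitle

\section{Introduction and main theorems}\label{sec:intro}

Let $M$ be a nonzero von Neumann algebra, let $\Omega$ be the set of its normal states, and let $\kappa$ be an uncountable cardinal. We call a family or a net \emph{small} if its index set has cardinality less than $\kappa$. A state or weight $\Phi$ on $M$ is \emph{$\lk$-additive on projections} if
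\[
 \Phi\Bigl(\sum_i p_i\Bigr)=\sum_i\Phi(p_i)
\]
for all small orthogonal families of projections. It is \emph{$\lk$-normal} if $\Phi(a_\alpha)\uparrow\Phi(a)$ for all small nets with $0\le a_\alpha\uparrow a$. For $\kappa=\aleph_1$ these conditions are countable additivity and sequential normality, the latter also called $\sigma$-normality. For large $\kappa$ they are complete additivity and normality.

The main theorem of Blecher and Labuschagne \cite[Theorem 1.1]{BL} says that countable additivity, $\sigma$-normality and sequential weak$^*$ continuity are equivalent for states. They prove it by disintegrating the state on the von Neumann algebra generated by a given sequence, which is a direct sum of $\sigma$-finite algebras. This representation changes with the sequence, and it does not describe the state on $M$ itself. We show that there is one canonical representation valid on all of $M$. This holds even when $M$ is a factor such as $B(H)$, and so has no center to decompose over.

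By a \emph{measure on a set $X$} we always mean a countably additive $[0,\infty]$-valued measure defined on every subset of $X$. It is \emph{$\lk$-additive} if it is additive on small disjoint families. We call a probability measure on $X$ \emph{rigid} if, for every partition of $X$ into countable sets, some conull set meets each piece in at most one point. A measure on $\Omega$ is \emph{orthogonally supported} if some conull set consists of states whose support projections are mutually orthogonal.

\begin{theorem}[Canonical disintegration]\label{thm:main}
Let $\varphi$ be a state on a von Neumann algebra $M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi$ is countably additive on projections if and only if there is a rigid, orthogonally supported probability measure $\mu$ on $\Omega$ with
\begin{equation}\label{eq:rep}
 \varphi(a)=\int_\Omega\omega(a)\,d\mu(\omega),\qquad a\in M.
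\end{equation}
This measure is unique, and we denote it by $\mu_\varphi$.
\item For every uncountable cardinal $\kappa$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi$ is $\lk$-additive on projections.
\item $\varphi$ is $\lk$-normal.
\item $\varphi(a_\alpha)\to\varphi(a)$ for every bounded small net with $a_\alpha\to a$ weak$^*$.
\item $\varphi$ is countably additive on projections and $\mu_\varphi$ is $\lk$-additive.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus $\varphi\mapsto\mu_\varphi$ is a bijection from the countably additive states onto the rigid, orthogonally supported probability measures on $\Omega$. The normal states correspond to the point masses. The theorem of \cite{BL} is the equivalence of (i)--(iii) for $\kappa=\aleph_1$.

Blecher and Labuschagne report obstacles to extending their integral representation to weights. They obtain sequential weak$^*$ lower semicontinuity of a $\sigma$-normal weight under the extra hypothesis
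\begin{equation}\tag{R}
 \Phi(a)=\sup\{\Phi(b):0\le b\le a,\ \Phi(b)<\infty\},\qquad a\in M_+;
\end{equation}
see \cite[Theorem 6.22]{BL}. This hypothesis, which can fail even for faithful normal semifinite weights, is used again in the sequel \cite[Section 4.1]{B2}. Our second theorem removes it and supplies the integral representation.

\begin{theorem}[Integral representation of weights]\label{thm:weights}
For any weight $\Phi$ on $M$ and any uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi$ is $\lk$-normal on every unital abelian von Neumann subalgebra.
\item $\Phi$ is $\lk$-additive on projections and norm lower semicontinuous.
\item $\Phi$ is $\lk$-normal.
\item $\Phi(a)\le\liminf_\alpha\Phi(a_\alpha)$ for every small net in $M_+$ with $a_\alpha\to a$ weak$^*$.
\item There is a $\lk$-additive measure $\mu$ on $\Omega$ with $\Phi(a)=\int_\Omega\omega(a)\,d\mu(\omega)$ for all $a\in M_+$.
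\end{enumerate}
\end{theorem}

For large $\kappa$ this is the combination of Haagerup's theorem \cite{Haag}, the Pedersen--Takesaki decomposition \cite{PT}, and the solution of Haagerup's Problem 1.11 in \cite[Appendix]{BL} and \cite{BC}. For $\kappa=\aleph_1$ the equivalence of (i)--(iii) is announced in \cite[Theorem 9.1(ii) and Corollary 14.1]{BL}, so in that case our contribution is (iv) and (v).

The main step is the existence of $\mu_\varphi$. Write $1$ as an orthogonal sum of $\sigma$-finite projections. Each element of $M$ becomes block diagonal after these projections are grouped into countable blocks, but the grouping depends on the element. We show that the groupings stabilize modulo the null sets of $\varphi$. Hence a single grouping makes every element block diagonal off a null set, and $\varphi$ factors through the compression to a fixed direct sum of $\sigma$-finite algebras. There the product disintegration of \cite{BL} applies.

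Blecher and Weaver \cite{BWe} studied $\lk$-additive states in connection with measurable cardinals. Their Theorem 4.6 gives the implication (i)$\Rightarrow$(iii) of Theorem \ref{thm:main} for pure states. Neufang \cite{Neu} determined the algebras on which every sequentially weak$^*$ continuous functional is normal. Representations of general states on $B(H)$ by \emph{finitely} additive measures appear in \cite{AS}, and averages of states against $\kappa$-additive measures are studied in \cite{Dz}. The book \cite{Ham} is the standard reference on quantum measures. The acknowledgements of \cite{BL} mention a further companion paper on an unspecified related problem; we have not seen it.

If there are no real-valued measurable cardinals then every countably additive state is normal \cite[Section 4]{BWe}. So Theorem \ref{thm:main}, like the theorem it strengthens, has its content when such cardinals exist. Theorem \ref{thm:weights} needs no such proviso, since $\sigma$-normal weights that are not normal exist in ZFC.

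Section \ref{sec:class} proves two lemmas on scalar measures, and Section \ref{sec:prelim} states the operator-algebraic results that we quote. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Sections \ref{sec:dis} and \ref{sec:cont}, and Theorem \ref{thm:weights} in Section \ref{sec:weights}. Section \ref{sec:pure} treats pure states and factor states. We first record two consequences.

\begin{corollary}[Fatou's lemma]\label{cor:fatou}
A weight on a von Neumann algebra is $\sigma$-normal if and only if it is sequentially weak$^*$ lower semicontinuous on the positive cone.
\end{corollary}
\begin{proof}
Theorem \ref{thm:weights} with $\kappa=\aleph_1$ gives the forward implication. The converse follows from monotonicity of the weight.
\end{proof}

\begin{corollary}[The exact range of continuity]\label{cor:range}
Let $\varphi$ be a countably additive state that is not normal. There is a real-valued measurable cardinal $\kappa$ such that $\varphi$ is continuous along every bounded weak$^*$ convergent net with fewer than $\kappa$ indices, but not along some such net with $\kappa$ indices. In particular, every countably additive state is continuous along bounded weak$^*$ convergent nets with at most $\aleph_\omega$ indices.
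\end{corollary}
\begin{proof}
Let $(p_i)_{i<\kappa}$ be an orthogonal family of least cardinality on which $\varphi$ is not additive. Then $\kappa$ is uncountable and Theorem \ref{thm:main}(b) applies. Continuity fails along the net of finite partial sums of $(p_i)$. The map $S\mapsto\varphi(\sum_{i\in S}p_i)-\sum_{i\in S}\varphi(p_i)$ is a nonzero finite $\lk$-additive measure on $\kappa$ vanishing on points. Thus $\kappa$ is real-valued measurable. It is therefore weakly inaccessible \cite{Ulam}, and so exceeds $\aleph_\omega$.
\end{proof}

\section{Two lemmas in classical measure theory}\label{sec:class}

The definition of rigidity makes sense for finitely additive probabilities, and Section \ref{sec:pure} will need that generality. The next proof minimizes a function with well-ordered values modulo null sets. This device is familiar from Solovay's construction of normal ideals \cite{Sol}.

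\begin{lemma}[Rigid quotients]\label{lem:rigid}
Let $\nu$ be a finitely additive probability on all subsets of a set $I$, such that countable unions of null sets are null. Then there is a partition $X$ of $I$ into nonempty countable sets for which
\[
 \mu(S)=\nu\Bigl(\bigcup_{x\in S}x\Bigr),\qquad S\subseteq X,
\]
is rigid.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the set of equivalence relations on $I$ whose classes are countable. The union of a countable chain in $\mathcal R$ belongs to $\mathcal R$. Well-order $I$, and for $R\in\mathcal R$ let $m_R(i)$ be the least element of the $R$-class of $i$. If $R\subseteq R'$ then $m_{R'}\le m_R$. We claim that some $R\in\mathcal R$ satisfies
\begin{equation}\label{eq:stable}
 m_{R'}=m_R\quad\text{almost everywhere, whenever } R\subseteq R'\in\mathcal R.
\end{equation}

Suppose not. By recursion, taking unions at limit stages, we obtain an increasing family $(R_\alpha)_{\alpha<\omega_1}$ in $\mathcal R$ such that none of the sets
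\[
 D_\alpha=\{i\in I:m_{R_{\alpha+1}}(i)<m_{R_\alpha}(i)\}
\]
is null. A well-ordered set has no infinite strictly decreasing sequence, so each $i$ lies in only finitely many $D_\alpha$. Let $I_k$ be the set of points lying in at most $k$ of them. For finite $F\subseteq\omega_1$ we have $\sum_{\alpha\in F}\Chi_{D_\alpha\cap I_k}\le k$, and hence $\sum_{\alpha\in F}\nu(D_\alpha\cap I_k)\le k$. So for each $k$ the set $D_\alpha\cap I_k$ is null for all but countably many $\alpha$. Choose $\alpha$ for which it is null for every $k$. Since $I=\bigcup_kI_k$, the set $D_\alpha$ is null. This contradiction proves the claim.

Let $X$ be the set of classes of a relation $R$ satisfying \eqref{eq:stable}. A partition of $X$ into countable sets determines a relation $R'\in\mathcal R$ containing $R$. Both $m_R$ and $m_{R'}$ are constant on each $x\in X$. The set $T$ of those $x$ on which they agree is $\mu$-conull by \eqref{eq:stable}. If $x,y\in T$ lie in the same piece of the partition, then $\min x$ and $\min y$ both equal the least element of the corresponding $R'$-class. Hence $x=y$.
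\end{proof}

\begin{remark}\label{rem:ultra}
Every $\{0,1\}$-valued probability measure is rigid. Indeed, enumerating the pieces of a partition into countable sets splits the space into countably many sets, each meeting every piece at most once. One of these sets is conull.
\end{remark}

The second lemma is a routine variant of the transfinite monotone convergence theorem in \cite[Lemma 3.2]{BWe}; see also the appendix of \cite{Dz}. We need it for nets and for infinite measures.

\begin{lemma}[Convergence along small nets]\label{lem:fatou}
Let $\mu$ be a $\lk$-additive measure on $X$. For every small net of functions $f_\alpha:X\to[0,\infty]$,
\[
 \int_X\liminf_\alpha f_\alpha\,d\mu\le\liminf_\alpha\int_Xf_\alpha\,d\mu.
\]
If $\mu$ is finite and a uniformly bounded small net of complex functions $f_\alpha$ converges pointwise to $f$, then $\int f_\alpha\,d\mu\to\int f\,d\mu$.
\end{lemma}
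\begin{proof}
Let $(S_\alpha)$ be an increasing small net of sets with union $S$. Using any well-ordering of the index set, write $S$ as a disjoint union of sets $S'_\alpha\subseteq S_\alpha$. Any finitely many of the $S'_\alpha$ lie in a single $S_\beta$, so $\mu(S)=\sum_\alpha\mu(S'_\alpha)=\sup_\beta\mu(S_\beta)$.

Put $g_\alpha=\inf_{\beta\ge\alpha}f_\beta$. Let $h=\sum_{j=1}^nc_j\Chi_{B_j}\le\sup_\alpha g_\alpha$, where the $B_j$ are disjoint and $0<c_j<\infty$, and let $0<t<1$. The sets $B_j\cap\{g_\alpha>tc_j\}$ increase to $B_j$. By the first paragraph,
\[
 t\int h\,d\mu\le\sup_\alpha\int g_\alpha\,d\mu\le\liminf_\alpha\int f_\alpha\,d\mu.
\]
Taking the supremum over $t$ and $h$ proves the inequality. For the last assertion apply it to $C\pm\operatorname{Re}f_\alpha$ and $C\pm\operatorname{Im}f_\alpha$, where $C$ is a bound for the net.
\end{proof}

\section{Operator-algebraic preliminaries}\label{sec:prelim}

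Our reference for general theory is \cite{Tak}. We write $s(\omega)$ and $s(a)$ for the supports of a normal state $\omega$ and of an element $a\in M_+$. A nonzero projection is $\sigma$-finite exactly when it is the support of a normal state. Countable joins of $\sigma$-finite projections are $\sigma$-finite, and $1$ is an orthogonal sum of $\sigma$-finite projections. If $\varphi$ is a state and $e$ is a projection with $\varphi(e)=1$, then $\varphi(a)=\varphi(ea)=\varphi(ae)$ for all $a$, by the Cauchy--Schwarz inequality.

We use the following results of Blecher and Labuschagne \cite[Lemmas 4.1 and 4.2, Theorem 4.3]{BL}.

\begin{theorem}[Direct sums]\label{thm:BL}
Let $N=\bigoplus_{x\in X}N_x$ be the $\ell^\infty$-direct sum of nonzero $\sigma$-finite von Neumann algebras.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\mu$ be a probability measure on $X$, and let $A_\mu$ be the quotient of $N$ by the ideal of fields vanishing almost everywhere. Then $A_\mu$ is a $\sigma$-finite von Neumann algebra, and the quotient map $Q$ preserves suprema of bounded increasing sequences. If $\psi_x$ are normal states on $N_x$, then $Q(b)\mapsto\int\psi_x(b_x)\,d\mu(x)$ is a normal state on $A_\mu$.
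\item Let $\psi$ be a state on $N$ that is countably additive on projections, and put $\mu(S)=\psi(\Chi_S)$. There are normal states $\psi_x$ on $N_x$, unique up to a $\mu$-null set, with $\psi(b)=\int\psi_x(b_x)\,d\mu(x)$ for all $b\in N$.
\end{enumerate}
\end{theorem}

For weights we need two more facts. The first is \cite[Corollary 11.4]{BL}, and it also follows from \cite[Theorem 1.1]{BC}. The second is \cite[Corollary 7.3]{PT}.

\begin{theorem}[Norm lower semicontinuous weights]\label{thm:lsc}
Let $\Phi$ be a weight on $M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Phi$ is $\sigma$-normal on every unital abelian von Neumann subalgebra, then $\Phi$ is norm lower semicontinuous on $M_+$.
\item If $\Phi$ is norm lower semicontinuous on $M_+$, then it is the pointwise sum of a family of bounded positive functionals.
\end{enumerate}
\end{theorem}

A \emph{block system} in $M$ is a family $(e_x)_{x\in X}$ of mutually orthogonal nonzero $\sigma$-finite projections. Given one, we write
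\[
 e_S=\sum_{x\in S}e_x\quad(S\subseteq X),\qquad
 N=\bigoplus_{x\in X}e_xMe_x\subseteq M,\qquad
 E(a)=\sum_{x\in X}e_xae_x .
\]
Thus $N$ is a von Neumann algebra with identity $e_X$, each $e_S$ is central in $N$, and $E:M\to N$ is positive and normal. The following observation is standard.

\begin{lemma}[Countable blocks]\label{lem:blocks}
Let $(e_x)_{x\in X}$ be a block system and let $a\in M$. There is a partition of $X$ into countable sets such that $e_xae_y=0$ whenever $x$ and $y$ lie in different pieces.
\end{lemma}
\begin{proof}
Fix $y$ and a normal state $\theta$ with support $e_y$. Since $\sum_x\theta(a^*e_xa)\le\|a\|^2$, we have $\theta(a^*e_xa)=0$, and hence $e_xae_y=0$, for all but countably many $x$. The same applies to $a^*$. Join $x$ and $y$ by an edge if $e_xae_y\ne0$ or $e_yae_x\ne0$. Every vertex of this graph has countably many neighbors, so the connected components are countable. They form the required partition.
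\end{proof}

\section{Disintegration over a rigid measure}\label{sec:dis}

\subsection{Reduction to a direct sum}

We say that a block system $(e_x)_{x\in X}$ is \emph{adapted} to a state $\varphi$ if $\varphi(e_X)=1$ and the finitely additive probability $\mu(S)=\varphi(e_S)$ on $X$ is rigid.

\begin{proposition}[Adapted block systems]\label{prop:adapted}
Let $\varphi$ be a state on $M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the sum of every orthogonal sequence of $\varphi$-null projections is $\varphi$-null, then some block system is adapted to $\varphi$.
\item If $(e_x)_{x\in X}$ is adapted to $\varphi$, then for each $a\in M$ there is a conull set $T\subseteq X$ with
\begin{equation}\label{eq:diag}
 e_Tae_T=e_TE(a).
\end{equation}
Consequently $\varphi=\varphi\circ E$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose a block system $(f_i)_{i\in I}$ with sum $1$, and put $\nu(S)=\varphi(\sum_{i\in S}f_i)$. By hypothesis, countable disjoint unions of $\nu$-null sets are null, and hence so are all countable unions. Let $X$ be the partition given by Lemma \ref{lem:rigid}. The projections $e_x=\sum_{i\in x}f_i$ are $\sigma$-finite because each $x$ is countable, and they form an adapted block system.

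(b) Apply rigidity to the partition in Lemma \ref{lem:blocks}. We obtain a conull set $T$ with $e_xae_y=0$ for distinct $x,y\in T$, which gives \eqref{eq:diag}. Since $\varphi(e_T)=1$,
\[
 \varphi(a)=\varphi(e_Tae_T)=\varphi(e_TE(a))=\varphi(E(a)).\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness of the measure}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
A state of the form \eqref{eq:rep} is countably additive by the monotone convergence theorem.

Conversely, let $\varphi$ be countably additive, and choose an adapted block system $(e_x)_{x\in X}$. Then $\mu(S)=\varphi(e_S)$ is a rigid probability measure on $X$. Theorem \ref{thm:BL}(b), applied to $\varphi|_N$, gives normal states $\psi_x$ on $e_xMe_x$. Put $\omega_x(a)=\psi_x(e_xae_x)$. Then $\omega_x\in\Omega$, $s(\omega_x)\le e_x$, and
\[
 \varphi(a)=\varphi(E(a))=\int_X\omega_x(a)\,d\mu(x),\qquad a\in M.
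\]
The map $x\mapsto\omega_x$ is injective. So the image of $\mu$ under it is a rigid, orthogonally supported probability measure on $\Omega$ satisfying \eqref{eq:rep}.

For uniqueness, let $\mu_1$ and $\mu_2$ be two such measures. Let $X_j\subseteq\Omega$ be a $\mu_j$-conull set of states with mutually orthogonal supports. Join $\omega,\rho\in X_1\cup X_2$ by an edge if $s(\omega)s(\rho)\ne0$, that is, if $\omega(s(\rho))>0$. Since $\sum_{\rho\in X_j}\omega(s(\rho))\le1$ for $j=1,2$, every vertex has countably many neighbors. Thus the set $\mathcal C$ of connected components consists of countable sets, and the projections
\[
 g_C=\bigvee_{\omega\in C}s(\omega),\qquad C\in\mathcal C,
\]
form a block system. Let $\mathcal S\subseteq\mathcal C$ and $\omega\in X_1\cup X_2$. Then $\omega(g_{\mathcal S})$ is $1$ if $\omega\in\bigcup\mathcal S$, and is $0$ otherwise. Therefore
\begin{equation}\label{eq:common}
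 \nu(\mathcal S):=\varphi(g_{\mathcal S})=\mu_j\Bigl(\bigcup\mathcal S\Bigr),\qquad j=1,2.
\end{equation}

By rigidity there is a $\mu_j$-conull set $T_j\subseteq X_j$ meeting each component at most once. Let $\psi^j_C$ be the point of $T_j\cap C$ if there is one, and any point of $C$ otherwise. For $B\subseteq\Omega$, the sets $B$ and $\bigcup\{C:\psi^j_C\in B\}$ have the same intersection with $T_j$. Hence \eqref{eq:common} gives
\begin{equation}\label{eq:image}
 \mu_j(B)=\nu(\{C\in\mathcal C:\psi^j_C\in B\}).
\end{equation}
It follows that $\varphi(a)=\int\psi^j_C(a)\,d\nu(C)$ for $a\in M$ and $j=1,2$. Since $\psi^j_C(g_C)=1$, both fields disintegrate the restriction of $\varphi$ to $\bigoplus_Cg_CMg_C$. By the uniqueness in Theorem \ref{thm:BL}(b), for $\nu$-almost every $C$ the states $\psi^1_C$ and $\psi^2_C$ agree on $g_CMg_C$, and hence on $M$. Now \eqref{eq:image} shows that $\mu_1=\mu_2$.
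\end{proof}

\begin{remark}
Uniqueness fails without rigidity. The normalized trace on the $2\times2$ matrices is the average of the vector states of any orthonormal basis. Its canonical measure is the point mass at the trace itself.
\end{remark}

\section{Proof of continuity along small nets}\label{sec:cont}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
Assume (i). Then $\varphi$ is countably additive. Let $X$ be a $\mu_\varphi$-conull set of states with mutually orthogonal supports. By \eqref{eq:rep},
\begin{equation}\label{eq:measure}
 \mu_\varphi(S)=\varphi\Bigl(\sum_{\omega\in S\cap X}s(\omega)\Bigr),\qquad S\subseteq\Omega.
\end{equation}
Disjoint unions of sets correspond here to orthogonal sums of projections, so (iv) follows.

Assume (iv), and let $(a_\alpha)$ be as in (iii). The functions $\omega\mapsto\omega(a_\alpha)$ are uniformly bounded and converge pointwise on $\Omega$ to $\omega\mapsto\omega(a)$. Lemma \ref{lem:fatou} and \eqref{eq:rep} give $\varphi(a_\alpha)\to\varphi(a)$.

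If $0\le a_\alpha\uparrow a$ then $a_\alpha\to a$ weak$^*$, so (iii) implies (ii). Finally (ii) implies (i), because the finite partial sums of a small family form a small net.
\end{proof}

Since the weak operator and weak$^*$ topologies agree on bounded sets, and bounded increasing nets converge strongly, (iii) may also be stated for the weak or the strong operator topology.

The Gleason corollary \cite[Corollary 5.3]{BL} now becomes a classification.

\begin{corollary}[Gleason's theorem in arbitrary dimension]\label{cor:gleason}
Let $M$ have no direct summand of type $I_2$. Let $F$ be a countably additive map from the projections of $M$ into $[0,1]$, with $F(1)=1$. There is a unique rigid, orthogonally supported probability measure $\mu$ on $\Omega$ with $F(p)=\int\omega(p)\,d\mu(\omega)$ for all projections $p$. In particular, if $M=B(H)$ with $\dim H>2$, then
\[
 F(p)=\int\operatorname{Tr}(dp)\,d\mu(d)
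\]
for a rigid probability measure $\mu$ on a set of density operators with mutually orthogonal ranges.
\end{corollary}
\begin{proof}
By the Mackey--Gleason theorem \cite{BWr}, $F$ extends uniquely to a state on $M$. Apply Theorem \ref{thm:main}(a), recalling that a state is determined by its values on projections.
\end{proof}

\section{The weight case}\label{sec:weights}

The substantial implication in Theorem \ref{thm:weights} is (ii)$\Rightarrow$(v). Until the proof of that theorem, we assume that $\Phi:M_+\to[0,\infty]$ is a norm lower semicontinuous weight which is $\lk$-additive on projections. Put
\[
 \fp=\{a\in M_+:\Phi(a)<\infty\},\qquad \fn=\{b\in M:b^*b\in\fp\}.
\]
Then $\fn$ is a left ideal. Write $\overline{\fp}$ for the norm closure of $\fp$. Let $\cJ$ be the set of projections dominated by the join of a small family of projections in $\fp$. If $a\in\fp$ then $\Chi_{[1/n,\infty)}(a)\le na$ has finite weight for each $n$, so $s(a)\in\cJ$.

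The representing measure will have two parts. The first is a sum of measures from Theorem \ref{thm:main}, and it gives the correct value at every element with support in $\cJ$. The second takes only the values $0$ and $\infty$, and it accounts for the remaining elements.

\subsection{A minorant}

The construction in the next lemma is that of \cite[Lemma 6.11 and Proposition 6.12]{BL}. Theorem \ref{thm:main} makes it available for every $\kappa$.

\begin{lemma}\label{lem:minorant}
There are $\lk$-normal bounded positive functionals $\eta_i$ on $M$ such that the weight $\Theta=\sum_i\eta_i$ satisfies $\Theta\le\Phi$ on $M_+$ and $\Theta=\Phi$ on $\overline{\fp}$.
\end{lemma}
\begin{proof}
Write $\Phi=\sum_i\rho_i$ as in Theorem \ref{thm:lsc}(b). Fix $\rho=\rho_i$, with GNS triple $(\pi,H,\xi)$. The projection $P$ onto the closure of $\pi(\fn)\xi$ commutes with $\pi(M)$. Hence $\eta(a)=\langle\pi(a)P\xi,P\xi\rangle$ satisfies $0\le\eta\le\rho$. For $a\in\fp$ we have $\pi(a^{1/2})P\xi=P\pi(a^{1/2})\xi=\pi(a^{1/2})\xi$, so $\eta(a)=\rho(a)$. Both functionals are bounded, so they agree on $\overline{\fp}$.

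Each $b\in\fn$ is a norm limit of elements $bf$ with $f$ a projection in $\fp$; take $f=\Chi_{[1/n,\infty)}(b^*b)$. Thus $P\xi$ is a limit of vectors $\pi(bf)\xi$, and $\eta$ is a norm limit of functionals $a\mapsto\rho(fb^*abf)$. On $fMf$ the weight $\Phi$ extends to a bounded positive functional. This functional is $\lk$-normal by Theorem \ref{thm:main}(b), and it dominates $\rho|_{fMf}$. For bounded positive functionals, $\lk$-normality passes to smaller positive functionals, to compositions with normal positive maps, and to norm limits. Hence $\eta$ is $\lk$-normal. Put $\eta_i=\eta$ and sum over $i$.
\end{proof}

We fix such a weight $\Theta$. Interchanging suprema shows that it is $\lk$-normal.

\subsection{Where the minorant agrees with the weight}

The proofs of normality in \cite[Appendix]{BL} and \cite{BC} use the noncommutative Egoroff theorem to split a projection into projections in $\overline{\fp}$. We follow this idea, but we must keep the number of pieces below $\kappa$. The price will be a remainder of weight zero. The first lemma is the usual Egoroff argument (see \cite[Theorem II.4.13]{Tak} and \cite{BC}), applied to a functional that need not be normal.

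\begin{lemma}\label{lem:egoroff}
Let $\psi$ be a $\lk$-normal positive functional on $M$, and let $(z_\alpha)$ be a small net of positive contractions with $z_\alpha\downarrow0$. Every projection $r$ with $\psi(r)>0$ dominates a projection $q$ with $\psi(q)>0$ and $\inf_\alpha\|qz_\alpha q\|=0$.
\end{lemma}
\begin{proof}
Put $q_0=r$. Given a projection $q_{k-1}$, we have $q_{k-1}z_\alpha q_{k-1}\downarrow0$. So there is $\alpha_k$ such that $y_k=q_{k-1}z_{\alpha_k}q_{k-1}$ satisfies $\psi(y_k)\le4^{-k}\psi(r)/2$. Put $q_k=q_{k-1}-\Chi_{(2^{-k},\infty)}(y_k)$. Then $q_k$ is a projection below $q_{k-1}$, and
\[
 \|q_kz_{\alpha_k}q_k\|\le2^{-k},\qquad
 \psi(q_{k-1}-q_k)\le2^k\psi(y_k)\le2^{-k}\psi(r)/2 .
\]
The projection $q=\bigwedge_kq_k$ satisfies $\psi(q)=\lim_k\psi(q_k)\ge\psi(r)/2$, and $\|qz_{\alpha_k}q\|\le2^{-k}$ for all $k$.
\end{proof}

\begin{lemma}\label{lem:null}
If $(a_\beta)$ is a small family in $M_+$ with $\Phi(a_\beta)=0$ for all $\beta$, then $\Phi(\bigvee_\beta s(a_\beta))=0$.
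\end{lemma}
\begin{proof}
If $\Phi(a)=0$ then each $\Chi_{[1/n,\infty)}(a)$ has weight zero, so $\Phi(s(a))=0$ by countable additivity. Index the family by an ordinal $\lambda<\kappa$, and put $P_\gamma=\bigvee_{\beta<\gamma}s(a_\beta)$. Then $\Phi(P_\gamma)=0$ for all $\gamma\le\lambda$, by induction. At a successor we use $P_{\gamma+1}=s(P_\gamma+a_\gamma)$. At a limit we use $P_\gamma=\sum_{\beta<\gamma}(P_{\beta+1}-P_\beta)$ and $\lk$-additivity.
\end{proof}

\begin{proposition}\label{prop:agree}
If $a\in M_+$ and $s(a)\in\cJ$, then $\Phi(a)=\Theta(a)$.
\end{proposition}
\begin{proof}
We first treat a projection $e\in\cJ$. Let $e\le p=\bigvee_{l\in L}f_l$, where $|L|<\kappa$ and the $f_l$ are projections in $\fp$. For $\alpha=(F,n)$, with $F\subseteq L$ finite and $n\ge1$, put
\[
 b_\alpha=n\sum_{l\in F}f_l,\qquad u_\alpha=b_\alpha(1+b_\alpha)^{-1}.
\]
With the product order on the indices, $(u_\alpha)$ is an increasing net of positive contractions with supremum $p$. It has at most $\lambda=\max(|L|,\aleph_0)<\kappa$ indices. For $c\in M_+$ we have $u_\alpha cu_\alpha\le\|c\|b_\alpha$, so $u_\alpha cu_\alpha\in\fp$. Therefore
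\[
 \psi_\alpha(c)=\Phi(u_\alpha cu_\alpha)=\Theta(u_\alpha cu_\alpha),\qquad c\in M_+,
\]
defines a bounded positive functional on $M$. It is $\lk$-normal because $\Theta$ is. Call a projection \emph{visible} if some $\psi_\alpha$ is nonzero on it.

Choose a maximal orthogonal family $(q_j)$, possibly empty, of visible projections which lie below $e$ and belong to $\overline{\fp}$. Each $\psi_\alpha$ is nonzero on only countably many $q_j$, so the family has at most $\lambda$ members. Put $r=e-\sum_jq_j$.

Suppose that $r$ is visible, say $\psi_\beta(r)>0$. Apply Lemma \ref{lem:egoroff} to $\psi_\beta$ and $z_\alpha=p-u_\alpha$. We obtain a visible projection $q\le r$ with $\inf_\alpha\|q(1-u_\alpha)q\|=0$. Now
\[
 \|q-u_\alpha qu_\alpha\|\le2\|(1-u_\alpha)q\|\le2\|q(1-u_\alpha)q\|^{1/2},
\]
and $u_\alpha qu_\alpha\in\fp$. Thus $q\in\overline{\fp}$, contrary to maximality.

Hence $\Phi(u_\alpha ru_\alpha)=0$ for all $\alpha$. By Lemma \ref{lem:null}, the projection $g=\bigvee_\alpha s(u_\alpha ru_\alpha)$ has weight zero. The elements $u_\alpha ru_\alpha$ lie in $gMg$ and converge strongly to $prp=r$. So $r\le g$ and $\Phi(r)=0$. Since $(q_j)$ is small,
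\[
 \Phi(e)=\sum_j\Phi(q_j)=\sum_j\Theta(q_j)\le\Theta(e)\le\Phi(e).
\]

For general $a$, choose $a_n\le a$ converging to $a$ in norm, each a finite positive combination of projections below $s(a)$. These projections lie in $\cJ$, so $\Phi(a_n)=\Theta(a_n)\le\Theta(a)$. Norm lower semicontinuity gives $\Phi(a)\le\Theta(a)$, and the reverse inequality always holds.
\end{proof}

\subsection{The representing measure}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Lemma \ref{lem:fatou} gives (v)$\Rightarrow$(iv). Monotonicity gives (iv)$\Rightarrow$(iii), and restriction gives (iii)$\Rightarrow$(i). If (i) holds, then $\Phi$ is norm lower semicontinuous by Theorem \ref{thm:lsc}(a). It is also $\lk$-additive on projections, since mutually orthogonal projections generate an abelian algebra. This is (ii).

Assume (ii). If $\kappa$ is singular, then a family of cardinality $\kappa$ splits into fewer than $\kappa$ small families. In that case (ii) also holds for the successor $\kappa^+$, and it suffices to prove (v) for $\kappa^+$. So we may assume that $\kappa$ is regular. Then $\cJ$ is closed under joins of small families.

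By Theorem \ref{thm:main}, each $\eta_i$ in Lemma \ref{lem:minorant} is represented by a finite $\lk$-additive measure on $\Omega$. The sum $\mu_0$ of these measures is $\lk$-additive, and
\begin{equation}\label{eq:theta}
 \int_\Omega\omega(a)\,d\mu_0(\omega)=\sum_i\eta_i(a)=\Theta(a),\qquad a\in M_+.
\end{equation}

For a projection $p$ let $U_p=\{\omega\in\Omega:\omega(p)>0\}$. For $S\subseteq\Omega$ put
\[
 \mu_\infty(S)=\begin{cases}0,&S\subseteq U_p\text{ for some }p\in\cJ,\\ \infty,&\text{otherwise.}\end{cases}
\]
Since $U_p$ increases with $p$, a small union of null sets is null. Thus $\mu_\infty$ is a $\lk$-additive measure.

Let $a\in M_+$. The set on which $\omega(a)>0$ is $U_{s(a)}$, and this set is null if $s(a)\in\cJ$. Conversely, suppose that $U_{s(a)}\subseteq U_p$ with $p\in\cJ$. Then every normal state supported under $1-p$ vanishes at $a$. So $(1-p)a(1-p)=0$, whence $s(a)\le p$ and $s(a)\in\cJ$. Therefore, if $s(a)\notin\cJ$, some set $\{\omega:\omega(a)>1/n\}$ has infinite measure. We have shown that
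\begin{equation}\label{eq:infty}
 \int_\Omega\omega(a)\,d\mu_\infty(\omega)=\begin{cases}0,&s(a)\in\cJ,\\ \infty,&s(a)\notin\cJ.\end{cases}
\end{equation}

Put $\mu=\mu_0+\mu_\infty$. If $s(a)\in\cJ$, then $\int\omega(a)\,d\mu=\Theta(a)=\Phi(a)$ by \eqref{eq:theta}, \eqref{eq:infty} and Proposition \ref{prop:agree}. If $s(a)\notin\cJ$, then $a\notin\fp$, so the integral and $\Phi(a)$ are both infinite. This proves (v).
\end{proof}

\begin{remark}
The integral in (v) cannot in general be replaced by a sum or a supremum of $\lk$-normal bounded functionals. Consider the $\sigma$-normal weight on $\ell^\infty(\omega_1)$, mentioned in \cite{BL}, which vanishes on countably supported elements and is infinite elsewhere. A $\sigma$-normal positive functional below it gives a finite measure on $\omega_1$ vanishing on points, and so is zero by Ulam's theorem \cite{Ulam}. On the other hand, if $1\in\cJ$ then $\Phi$ is such a sum, by Proposition \ref{prop:agree}.
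\end{remark}

\begin{remark}
The dominated convergence theorem with varying majorants in \cite[Section 4.1]{B2} assumes that the weight is sequentially weak$^*$ lower semicontinuous. By Corollary \ref{cor:fatou} it holds for every $\sigma$-normal weight.
\end{remark}

\section{Some special cases: pure states and factor states}\label{sec:pure}

Let $\varphi$ be a state with GNS triple $(\pi,H,\xi)$, and put $R=\pi(M)''$. Recall that $\varphi$ is a \emph{factor state} if $R$ is a factor. An adapted block system identifies a full corner of $R$.

\begin{lemma}\label{lem:corner}
Let $(e_x)_{x\in X}$ be adapted to $\varphi$, and let $z\in R$ be the infimum of the projections $\pi(e_T)$ with $T$ conull. Then $z$ has central support $1$ in $R$ and commutes with $\pi(N)$. The map $\varrho(b)=\pi(b)|_{zH}$ is the GNS representation of $\varphi|_N$, with cyclic vector $\xi$, and $\varrho(N)''=zRz$.
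\end{lemma}
\begin{proof}
For conull $T$ the projection $\pi(e_T)$ fixes $\xi$ and commutes with $\pi(N)$, so the same holds for $z$. The central support of $z$ fixes the cyclic vector $\xi$, and hence equals $1$. Given $a\in M$, choose $T$ as in \eqref{eq:diag}. Then
\[
 z\pi(a)z=z\pi(e_Tae_T)z=\pi(E(a))z.
\]
Thus $\varrho(N)=z\pi(M)z$, which is weakly dense in $zRz$. Moreover $\varrho(N)\xi=z\pi(M)\xi$ is dense in $zH$.
\end{proof}

\begin{theorem}[The GNS algebra]\label{thm:gns}
Let $\varphi$ be a countably additive state on $M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi$ is pure if and only if $\mu_\varphi$ is $\{0,1\}$-valued and $\mu_\varphi$-almost every $\omega$ is pure. The same holds with ``a factor state'' in place of ``pure''.
\item If $M$ is of type $I$, $II$ or $III$, then $R$ is of the same type.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\mu=\mu_\varphi$, and let $X$ be a conull set of states with mutually orthogonal supports. By \eqref{eq:measure}, the block system $e_\omega=s(\omega)$, $\omega\in X$, is adapted to $\varphi$. Write $N_\omega=e_\omega Me_\omega$. By Theorem \ref{thm:BL}(a), $\varphi|_N$ induces a normal state on $A_\mu$. This state is faithful, because each $\omega$ is faithful on $N_\omega$. Lemma \ref{lem:corner} therefore gives
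\[
 zRz\cong A_\mu,
\]
with $\xi$ cyclic and separating for $zRz$ on $zH$. As $z$ has central support $1$, the algebras $R$ and $zRz$ have isomorphic centers, isomorphic commutants, and the same type. So $\varphi$ is a factor state exactly when $A_\mu$ is a factor, and $\varphi$ is pure exactly when $A_\mu=\mathbb C$. Likewise a normal state $\omega$ is a factor state exactly when $N_\omega$ is a factor, and is pure exactly when $N_\omega=\mathbb C$.

An algebraic identity holds in $A_\mu$ if and only if it holds almost everywhere for representatives. In particular, each projection of $A_\mu$ is represented by a field $(p_\omega)$ of projections. It is central, abelian or finite if and only if almost every $p_\omega$ has the same property. For the ``only if'' direction, choose contractions witnessing the failure of the property in each coordinate where it fails. They define elements of $N$, since there is no measurability requirement.

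If $0<\mu(S)<1$ for some $S\subseteq X$, then $e_S$ gives a nontrivial central projection of $A_\mu$. If $N_\omega$ has a nontrivial projection, or a nontrivial central projection, for a non-null set of $\omega$, then so does $A_\mu$. Conversely, if $\mu$ is $\{0,1\}$-valued and $p_\omega\in\{0,e_\omega\}$ almost everywhere, then $(p_\omega)$ represents $0$ or $1$. This proves (a).

For (b), each $N_\omega$ has the type of $M$. By the second paragraph, the property that every nonzero projection dominates a nonzero abelian projection passes from the $N_\omega$ to $A_\mu$. So does the absence of nonzero abelian projections. Both statements remain true with ``finite'' in place of ``abelian'', and these four properties determine the type.
\end{proof}

By Remark \ref{rem:ultra}, part (a) says that the countably additive pure states are exactly the limits of normal pure states with mutually orthogonal supports along countably complete ultrafilters.

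Anderson \cite{And} conjectured that every pure state on $B(H)$ is an ultralimit of the vector states of an orthonormal basis. This is false in general \cite{AW,Kos}, and Blecher and Weaver had to argue without it in \cite[Section 4]{BWe}. It is true for the states considered there. Recall that a cardinal is \emph{Ulam measurable} if it carries a nonprincipal countably complete ultrafilter.

\begin{corollary}[Anderson's conjecture for countably additive states]\label{cor:anderson}
If $\varphi$ is a countably additive pure state on $B(H)$, then there are an orthonormal basis $(\xi_i)_{i\in I}$ and a countably complete ultrafilter $\mathcal U$ on $I$ with
\[
 \varphi(a)=\lim_{i\to\mathcal U}\langle a\xi_i,\xi_i\rangle,\qquad a\in B(H).
\]
A von Neumann algebra has a countably additive pure state that is not normal if and only if it has an orthogonal family of minimal projections of Ulam measurable cardinality.
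\end{corollary}
\begin{proof}
Normal pure states on $B(H)$ with mutually orthogonal supports are the vector states of an orthonormal set. Extending this set to a basis gives the first assertion. In general, normal pure states correspond to minimal projections through their supports. By the uniqueness in Theorem \ref{thm:main}(a), an ultralimit of the kind just described is normal exactly when the ultrafilter is principal.
\end{proof}

A state is \emph{regular} if the join of countably many null projections is null. Regular states need not be countably additive, as any faithful state that is not normal on $\ell^\infty$ shows. Regular pure states are countably additive \cite[Theorem 10.3.7]{Ham}. Bunce and Hamhalter \cite{BH} obtained countable additivity for Jauch--Piron factor states on properly infinite algebras, assuming the continuum hypothesis. The following result needs no hypothesis on the algebra or on the continuum.

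\begin{theorem}[Regular factor states]\label{thm:regular}
Every regular factor state on a von Neumann algebra is countably additive on projections.
\end{theorem}
\begin{proof}
Let $\varphi$ be such a state. Proposition \ref{prop:adapted}(a) gives an adapted block system. In the notation of Lemma \ref{lem:corner}, $\varrho(N)''=zRz$ is a factor. So each $\varrho(e_S)$ is $0$ or $1$, and $\mu(S)=\varphi(e_S)$ is $\{0,1\}$-valued. Countable unions of null sets are null, so $\mu$ is countably additive. By Theorem \ref{thm:BL}(a), $A_\mu$ is a $\sigma$-finite von Neumann algebra. Since $\varrho$ annihilates the fields vanishing almost everywhere, $\varphi|_N=\bar\varphi\circ Q$ for a factor state $\bar\varphi$ on $A_\mu$.

The decomposition of a state into normal and singular parts is implemented by a central projection of the bidual. So $\bar\varphi$ is either normal or singular. Suppose that it is singular. Then every nonzero projection of $A_\mu$ dominates a nonzero $\bar\varphi$-null projection \cite[Theorem III.3.8]{Tak}. By $\sigma$-finiteness, $1$ is a countable orthogonal sum of such projections. Lift them to projections $p_n\in N$, and put $p=\bigvee_np_n\in N$. Regularity gives $\varphi(p)=0$. But $Q(p)\ge Q(p_n)$ for all $n$, so $Q(p)=1$ and $\varphi(p)=1$, a contradiction.

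Thus $\bar\varphi$ is normal. Hence $\varphi=\bar\varphi\circ Q\circ E$ is a composition of three maps preserving suprema of bounded increasing sequences, and so is countably additive.
\end{proof}

\section{Conclusions}

A countably additive state is determined by an orthogonal family of normal states together with a scalar measure on that family. Its additivity and continuity properties are those of the measure. Whether it is pure or a factor state can be read from the measure and its fibers. Weights with the corresponding continuity have a representation of the same kind, once the measure is allowed an infinite part and orthogonality is dropped. This gives a form of Haagerup's theorem at every uncountable cardinal.

Two questions remain. The measure in Theorem \ref{thm:weights} is not unique, and we do not know a natural condition that selects one. We also do not know whether Theorem \ref{thm:main} holds for JBW-algebras, where one would first need a substitute for Theorem \ref{thm:BL}.

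\end{document}
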